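\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[small,compact]{titlesec}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\LG}{\mathcal L_G}
\newcommand{\bR}{\mathbf R}
\newcommand{\bY}{\mathbf Y}
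\newcommand{\bz}{\mathbf z}
\newcommand{\bn}{\boldsymbol\eta}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\rate}{\frac{2\beta}{2\beta+1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\title{Minimax risk of learning nonlocal interaction kernels\\
for every smoothness and every number of particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of a radial interaction kernel of Sobolev smoothness $\beta$ from $M$ samples of a system of $N$ particles. For fixed $N$ and $\beta\ge1/4$, Wang, Seroussi and Lu obtained the rate $M^{-\rate}$. They left open the range $\beta<1/4$ and the dependence on $N$. We prove that the rate is minimax for every $\beta>0$ under weaker assumptions, and we find the exact asymptotic constant for Gaussian noise.

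For independent particles, we determine the minimax risk for all $M\ge1$ and $N\ge3$ in terms of the normal operator, up to constants independent of both. When the mean-field problem is ill-posed of degree $a$, the risk has order
$\min\{M^{-\rate},(MN)^{-\frac{2\beta}{2\beta+2a+1}}\}$,
and for Gaussian noise the ratio of our upper and lower bounds tends to one as $M\to\infty$, uniformly in $N$. The upper bound is attained by a moment estimator whose test vectors are centered across the samples. The lower bound follows from the van Trees inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X=(X_1,\dots,X_N)$ be the random positions of $N\ge3$ particles in $\R^d$, and let
\begin{equation}\label{eq:model}
Y=R_\phi[X]+\eta
\end{equation}
be a noisy measurement of the forces acting on them, where
\begin{equation}\label{eq:R}
R_\phi[X]_i=\frac1{N-1}\sum_{j\ne i}F_\phi(X_i,X_j),\qquad
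F_\phi(x,y)=\phi(|x-y|)\frac{x-y}{|x-y|}.
\end{equation}
The task is to recover the \emph{interaction kernel} $\phi$ from $M$ independent copies $(X^m,Y^m)$ of $(X,Y)$. This is the static version of the problem of learning interaction laws from trajectories \cite{LZTM,LMT}. The error is measured in $L^2_\rho$, where $\rho$ is the law of a pairwise distance, and the quantity of interest is the minimax risk over a Sobolev class,
\[
\cR_{M,N}=\inf_{\widehat\phi}\ \sup_{\phi\in H^\beta_\rho(L)}\E_\phi\|\widehat\phi-\phi\|^2_{L^2_\rho}.
\]

Wang, Seroussi and Lu \cite{WSL} proved that $\cR_{M,N}=O(M^{-\rate})$ for fixed $N$. With a uniformly bounded basis they need either $\beta>1/2$, or $\beta\ge1/4$ and an embedding into $L^4_\rho$. With a basis growing like $k^\delta$ they need $\beta>\delta+1/2$. Their lower bound is for H\"older classes, and it matches the upper bound on Sobolev classes when $\beta$ is an integer \cite[Remark 4.2]{WSL}. The constants in the two bounds have orders $N^2$ and $N^{-\rate}$, so they do not tell whether additional particles help or hurt. The behavior of the risk as $N$ grows is posed as an open problem in \cite[Section 1.3]{WSL}.

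\subsection{Main results}

Our first result removes the restriction on $\beta$ and identifies the constant. For fixed $N$ and exchangeable particles with a coercive normal operator as in \cite{WSL}, Theorem \ref{thm:fixed} shows that $\cR_{M,N}\asymp M^{-\rate}$ for \emph{every} $\beta>0$. No embedding and no fourth moment of the noise is needed. For a basis growing like $k^\delta$, it suffices that $\beta>\delta$. With Gaussian noise, a bounded basis and the assumptions of \cite{WSL} on $X$,
\begin{equation}\label{eq:intro-pinsker}
\lim_{M\to\infty}M^{\rate}\,\cR_{M,N}
=\Big(\frac{(2\beta+1)L^2}{\pi^{2\beta}}\Big)^{\frac1{2\beta+1}}
\Big(\frac{\beta}{\beta+1}\cdot\frac{N-1}{N}\,\sigma^2\Big)^{\rate}.
\end{equation}
Thus a sample of $N$ particles is asymptotically worth $N/(N-1)$ observations in classical regression.

Our main result lets $M$ and $N$ vary freely. Let $\cG_{M,N}$ be the deterministic quantity of Definition \ref{def:G}. It is the largest Bayes risk, over Gaussian priors that satisfy the Sobolev constraint on average, in the linear Gaussian model with the same normal operator. For i.i.d.\ particles, Theorem \ref{thm:joint} states that
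\begin{equation}\label{eq:intro-joint}
c\,\cG_{M,N}\le\cR_{M,N}\le C\,\cG_{M,N}\qquad\text{for all }M\ge1,\ N\ge3.
\end{equation}
Moreover, $C$ can be replaced by $1+o(1)$ as $M\to\infty$, uniformly in $N$. Given a bounded basis, the law of the particles is arbitrary when $\beta>1/2$. When $\beta\le1/2$ we require a bound on the conditional density of a pairwise distance. No spectral assumption is made.

If the mean-field problem is ill-posed of degree $a$, then \eqref{eq:intro-joint} becomes
\[
\cR_{M,N}\asymp\min\Big\{M^{-\rate},\ (MN)^{-\frac{2\beta}{2\beta+2a+1}}\Big\}
\]
(Corollary \ref{cor:poly}). The number of particles then has no effect on the rate until it reaches $M^{2a/(2\beta+1)}$. Other behaviors occur for equally simple distributions, as Table \ref{tab:examples} shows.

\begin{table}[htbp]
\centering
\caption{Minimax rates for $d=1$ and kernels supported in $[0,1]$, valid for all $\beta>0$, $M\ge1$ and $N\ge3$ (Proposition \ref{prop:examples}).}
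\label{tab:examples}
\smallskip
\begin{tabular}{ll}
\toprule
Law of a particle & Order of $\cR_{M,N}$\\
\midrule
Uniform on $[0,D]$, $D\ge2$ & $\min\{M^{-\rate},\,(MN)^{-\frac{2\beta}{2\beta+3}}\}$\\[2pt]
Uniform on $[0,D]$, $1<D<2$ & $M^{-\rate}$\\[2pt]
Standard Gaussian & $\min\{M^{-\rate},\,(\log N/\log\log N)^{-2\beta}\}$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Main difficulties and technical innovations}

The threshold $1/4$ in \cite{WSL} comes from bounding the fluctuations of the normal matrix and of the normal vector separately. Each bound involves $\|\phi\|_{L^4_\rho}$. In the least squares error, however, the two fluctuations cancel except for the part of $\phi$ outside the hypothesis space, and that part needs only an $L^2_\rho$ bound. This observation is familiar from least squares approximation \cite{CDL}, and it settles the upper bound for fixed $N$.

Uniformity in $N$ is harder. The normal operator has condition number up to $N-1$. In dimension $n$, the matrix Chernoff argument of \cite{WSL} needs $M\gg Nn\log n$, whereas the optimal $n$ may exceed $M$. To see the obstacle, write
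\[
R_w[X]_i=Tw(X_i)+\Delta_i(w),
\]
where $Tw$ is the mean-field force and $\Delta_i(w)$ is a fluctuation of size $N^{-1/2}$. In the direction $w$, the two parts carry information of order $MN\|Tw\|^2$ and $M\|w\|^2$. An optimal estimator must use both. But the normal vector contains the cross term $\sum_{m,i}\Delta^m_i(w)\cdot T\phi(X^m_i)$. Its variance can be of order $MN$ even when $Tw=0$, which swamps the information in the fluctuations.

Our main device removes this term. At each position $X_i^m$, we subtract from $\Delta_i^m(w)$ the average fluctuation that the particles of the \emph{other} samples would produce at the same position. The unknown field $T\phi$ is common to all samples. Consequently the linear part of the cross term cancels identically, whatever $\phi$ is, and a completely degenerate $U$-statistic with variance $O(M)$ remains. The cost is a factor $M/(M-1)$ in the variance of the noise term.

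\subsection{Summary of the method and its scope}

The proof of the upper bound in \eqref{eq:intro-joint} has three steps.
\begin{itemize}[leftmargin=6mm]
\item \emph{Centering.} We construct statistics that are linear in the responses and have essentially the mean of the Gaussian model and at most a constant multiple of its variance.
\item \emph{Filtering.} We apply the best linear filter of the Gaussian model to these statistics. No random matrix is inverted, so no logarithm and no relation between $M$ and $N$ appears.
\item \emph{Refitting.} We apply the same estimator to the residuals of a pilot estimate. This reduces the constant to $1+o(1)$.
\end{itemize}
This estimator uses the law of a particle, which is fixed in the definition of $\cR_{M,N}$. The estimator for fixed $N$ uses the law of $X$ only through the basis, as in \cite{WSL}. Both depend on $\beta$, $L$ and $\sigma$. We do not treat adaptation, trajectory data, or dependent particles with $N\to\infty$.

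\subsection{Related work}

\paragraph*{Systems with finitely many particles}
The coercivity condition and rates with logarithmic factors are due to \cite{LZTM,LMT,LLMTZ}. The closest work is \cite{WSL}, from which we take the model, the decomposition of the normal operator, and the tamed least squares estimator with its Chernoff bound. For a related attention-style model, \cite{ZWLS} obtains the rate $M^{-\rate}$ on bounded H\"older classes up to logarithms, with constants of orders $N$ and $N^{-\rate}$ in the upper and lower bounds.

\paragraph*{Mean-field and ill-posed problems}
Estimation from one diffusive system with $N\to\infty$ is studied in \cite{DH,BPP,ABPPZ,BPZ}. Logarithmic lower bounds appear in \cite{BPP,BPZ} and polynomial rates in \cite{ABPPZ}, and \cite{BPZ} expands the empirical norm into $U$-statistics. Error bounds for a fixed finite dictionary are given in \cite{IK}. Zhang, Wang and Lu \cite{ZWL} find the minimax rate in $M$ for a fixed compact normal operator, on classes defined by its eigenfunctions. Their exponent for polynomial decay is the second exponent in Corollary \ref{cor:poly}. Our operator changes with $N$ and need not be diagonal in the basis that defines smoothness. We know of no earlier matching bounds in $(M,N)$ for \eqref{eq:model}.

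\paragraph*{Minimax estimation over ellipsoids}
The shrinkage weights and the form of the constant in \eqref{eq:intro-pinsker} are Pinsker's \cite{Pinsker}; see \cite[Chapter 3]{Tsybakov}, and \cite{Efromovich} for classical regression with random design. The use of the van Trees inequality follows \cite{GL,BL}. For finite-dimensional random linear observations, Pathak, Wainwright and Xiao \cite{PWX} characterize the minimax risk within a factor $4$ by $\sup_\Omega\E\Tr(\Omega^{-1}+\sigma^{-2}\widehat J)^{-1}$, where $\widehat J$ is the \emph{random} normal matrix. Our $\cG_{M,N}$ is their functional with $\widehat J$ replaced by its mean, and our Lemma \ref{lem:filter} and Theorem \ref{thm:lower} are variants of arguments in these works. Jensen's inequality bounds their functional below by ours. The new point is the upper bound by $\cG_{M,N}$, uniformly in $N$. The centering behind it resembles demeaning in panel regression, and its analysis uses Hoeffding's decomposition \cite{Hoeffding}.

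\section*{Notation}
We write $\|\cdot\|$ and $\ip{\cdot,\cdot}$ for the norm and inner product of $L^2_\rho$, and $|x|$ and $x\cdot y$ for the Euclidean ones. The order on self-adjoint operators is $\preceq$. The vectors $\bY,\bR_\phi,\bn\in\R^{MNd}$ stack $Y^m$, $R_\phi[X^m]$, $\eta^m$ over $m$. Unless stated otherwise, the constants $c,C>0$ and those implied by $\asymp$ depend only on $\beta$, $L$ and the constants in the hypotheses, and not on $M$ or $N$.

Section \ref{sec:setting} gives the assumptions and defines $\cG_{M,N}$. Sections \ref{sec:upper} and \ref{sec:lower} prove the upper and lower bounds, and Section \ref{sec:rates} combines them. The technical proofs and the examples are in the appendices.

\section{Settings and the inverse problem in the large sample limit}\label{sec:setting}

\subsection{Exploration measure and assumptions on distributions}

All kernels vanish outside a fixed Borel set $\cI\subseteq(0,\infty)$, such as $(0,1]$ or $(0,\infty)$, and $F_\phi(x,x)=0$. Put $r_{ij}=|X_i-X_j|$. The \emph{exploration measure} $\rho$ is the law of $r_{12}$ restricted to $\cI$, and we suppose that $L^2_\rho$ has infinite dimension. For exchangeable particles, the formula
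\[
\ip{\LG\phi,\psi}=\E\big[F_\phi(X_1,X_2)\cdot F_\psi(X_1,X_3)\big]
\]
defines a self-adjoint operator on $L^2_\rho$ of norm at most one.

\begin{assumption}[Distribution of $X$]\
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The particles are exchangeable and $\LG\succeq0$.
\item\label{A2} The particles are i.i.d.\ with law $\mu$.
\end{enumerate}
\end{assumption}

The assumptions of \cite{WSL} imply \ref{A1}, by Lemma 2.8 there. So does \ref{A2}, because then $\LG=T^*T$ with
\[
T:L^2_\rho\to L^2(\mu;\R^d),\qquad T\phi(x)=\int F_\phi(x,y)\,\mu(dy).
\]

\begin{assumption}[Distribution of the noise]
The noise $\eta\in\R^{Nd}$ is independent of $X$, and $\sigma,\tau>0$.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $\E\eta=0$ and $\E\eta\eta^\top\preceq\sigma^2I$.
\item\label{B2} $\eta$ has a density $p_\eta$ with $\sqrt{p_\eta}\in H^1(\R^{Nd})$ and $4\int\nabla\sqrt{p_\eta}\,(\nabla\sqrt{p_\eta})^\top\preceq\tau^{-2}I$.
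\end{enumerate}
\end{assumption}

The upper bounds use only \ref{B1} and the lower bounds only \ref{B2}. By \emph{Gaussian noise} we mean $\eta\sim\mathcal N(0,\sigma^2I)$, for which $\tau=\sigma$. The condition $\mathrm{KL}(p_\eta,p_\eta(\cdot+v))\le c_\eta|v|^2$ of \cite{WSL} implies \ref{B2} with $\tau^{-2}=4c_\eta$. Indeed, the divergence dominates $\int(\sqrt{p_\eta(\cdot+v)}-\sqrt{p_\eta})^2$, so the difference quotients of $\sqrt{p_\eta}$ are bounded by $\sqrt{c_\eta}$ in $L^2$.

\subsection{Sobolev class and assumptions on the basis}

Fix an orthonormal basis $\{\psi_k\}_{k\ge1}$ of $L^2_\rho$. Let $P_n$ be the projection onto the span of $\psi_1,\dots,\psi_n$, with $P_0=0$, $P_\infty=I$ and $P_n^\perp=I-P_n$. The Sobolev class of \cite{WSL} is
\[
\Theta=H^\beta_\rho(L)=\Big\{\phi:\ \|\phi\|_\beta^2:=\sum_kk^{2\beta}\ip{\phi,\psi_k}^2\le Q\Big\},\qquad Q=L^2/\pi^{2\beta}.
\]
Every $\phi\in\Theta$ satisfies $\|\phi\|^2\le Q$ and $\|P_n^\perp\phi\|^2\le Qn^{-2\beta}$. Define
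\[
K_n=\Big\|\sum_{k\le n}\psi_k^2\Big\|_{L^\infty_\rho}
\qquad\text{and, under \ref{A2},}\qquad
b(g)^2=\operatorname*{ess\,sup}_{x\sim\mu}\int g(|x-y|)^2\mu(dy).
\]

\begin{assumption}[Basis functions]\
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $K_n\le Kn^\alpha$ for all $n$, with some $\alpha<2\beta+1$.
\item\label{C2} $K_n\le Kn$ for all $n$. In addition, either $\beta>1/2$ or
\begin{equation}\label{eq:kappa}
b(g)^2\le\kappa\|g\|^2\quad\text{for all }g\in L^2_\rho.
\end{equation}
\end{enumerate}
\end{assumption}

We use \ref{A1} and \ref{C1} for fixed $N$, and \ref{A2} and \ref{C2} for general $N$. If $\|\psi_k\|_\infty\le Ck^\delta$, then \ref{C1} holds for all $\beta>\delta$. Condition \eqref{eq:kappa} says that the law of $r_{12}$ given $X_1$ has a bounded density with respect to $\rho$ on $\cI$. By polar coordinates, it holds if $\mu$ has a bounded density and the density of $\rho$ satisfies $\rho'(r)\ge cr^{d-1}$ on $\cI$.

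Under \ref{C2}, for every $\delta>0$ there is $\kappa_\delta<\infty$ such that
\begin{equation}\label{eq:interp}
b(g)^2\le\kappa_\delta\|g\|^2+\delta\|g\|_\beta^2.
\end{equation}
This is clear under \eqref{eq:kappa}. If $\beta>1/2$, sum the bounds $\|(P_{2m}-P_m)g\|_\infty\le\sqrt{2Km}\,m^{-\beta}\|g\|_\beta$ over $m=n,2n,4n,\dots$. This gives $b(g)\le\|g\|_\infty\le\sqrt{Kn}\|g\|+Cn^{1/2-\beta}\|g\|_\beta$, and we take $n$ large.

\subsection{The normal operator and the Gaussian benchmark}

Assume \ref{A1}. Expanding \eqref{eq:R} and using exchangeability gives $\E[\bR_\phi\cdot\bR_\psi]=\ip{\cJ\phi,\psi}$, where
\begin{equation}\label{eq:J}
\cJ=\gamma\big(I+(N-2)\LG\big),\qquad\gamma=\frac{MN}{N-1},\qquad\gamma I\preceq\cJ\preceq MN\,I.
\end{equation}
Thus $\cJ$ is $MN$ times the normal operator, and $M\le\gamma\le3M/2$. This is the decomposition in \cite[Lemma 2.8]{WSL}, with the coefficients that correspond to the factor $1/(N-1)$ in \eqref{eq:R}.

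\begin{definition}[Gaussian benchmark]\label{def:G}
Let $J_p=(\ip{\cJ\psi_k,\psi_l})_{k,l\le p}$ and $A_p=Q^{-1}\diag(k^{2\beta})_{k\le p}$. A $p\times p$ matrix $\Omega\succ0$ is \emph{admissible} if $\Tr(A_p\Omega)\le1$. Set
\[
S_\Omega=\Omega^{-1}+\sigma^{-2}J_p,\qquad
\cG_{M,N}=\sup_{p\ge1}\ \sup_{\Omega\text{ admissible}}\Tr S_\Omega^{-1}.
\]
For $1\le n\le\infty$, set also
\[
\omega_n=\sup_{0<\|\phi\|_\beta<\infty}\frac{\|P_n\phi\|^2}{Q^{-1}\|\phi\|_\beta^2+\sigma^{-2}\ip{\cJ\phi,\phi}}\le\frac{\sigma^2}{M}.
\]
\end{definition}

An admissible $\Omega$ satisfies $\Omega^{-1}\succeq A_p$. Hence, on $\R^p$,
\begin{equation}\label{eq:S}
\omega_nS_\Omega\succeq P_n\qquad\text{and}\qquad S_\Omega^{-1}\preceq\Omega.
\end{equation}

\begin{lemma}[Bounds for the benchmark]\label{lem:G}\
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\cG_{M,N}\le n\omega_n+Qn^{-2\beta}$ for every integer $n\ge1$.
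\item If $e_1,\dots,e_n$ are orthonormal, $\|e_k\|_\beta^2\le B$ and $\ip{\LG e_k,e_k}\le\lambda$ for all $k$, then
\[
\cG_{M,N}\ge\frac12\min\Big\{\frac QB,\ \frac{\sigma^2n}{\gamma(1+N\lambda)}\Big\}.
\]
\item $c(MN)^{-\rate}\le\cG_{M,N}\le CM^{-\rate}$, and $\cG_{M',N}\le(M/M')\cG_{M,N}$ for $M'\le M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:S}, the matrix $S_\Omega^{-1/2}P_nS_\Omega^{-1/2}$ has norm at most $\omega_n$. Its rank is at most $n$, so $\Tr(P_nS_\Omega^{-1})\le n\omega_n$. Also $\Tr(P_n^\perp S_\Omega^{-1})\le\sum_{k>n}\Omega_{kk}\le Qn^{-2\beta}$.

(b) The function $\Tr S_\Omega^{-1}=\Tr[\Omega(I+\sigma^{-2}J_p\Omega)^{-1}]$ extends continuously to $\Omega\succeq0$. Let $E=(\ip{e_l,\psi_k})_{k\le p,\,l\le n}$ and $t=Q/(nB)$. Then $tEE^\top$ is a limit of admissible matrices, so
\[
\cG_{M,N}\ge\Tr\big[(t^{-1}I+\sigma^{-2}E^\top J_pE)^{-1}E^\top E\big].
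\]
As $p\to\infty$, the right side tends to $\Tr H^{-1}$, where $H_{kl}=t^{-1}\delta_{kl}+\sigma^{-2}\ip{\cJ e_k,e_l}$. Now use $(H^{-1})_{kk}\ge1/H_{kk}$ and $H_{kk}\le t^{-1}+\sigma^{-2}\gamma(1+N\lambda)$.

(c) Apply (a) with $n=\lceil M^{1/(2\beta+1)}\rceil$. Apply (b) with $e_k=\psi_k$, $\lambda=1$ and $n=\lceil(MN)^{1/(2\beta+1)}\rceil$. The last claim follows from $\Omega^{-1}+t\sigma^{-2}J_p\succeq tS_\Omega$ for $t=M'/M$.
\end{proof}

\section{Upper minimax rate}\label{sec:upper}

\subsection{Fixed number of particles: a shrunken tamed least squares estimator}

Pinsker's weights at noise level $\nu=\sigma^2/\gamma$ are
\begin{equation}\label{eq:weights}
\ell_k=\big(1-(k/s)^\beta\big)_+,\qquad
s=\Big(\frac{(\beta+1)(2\beta+1)Q}{\beta\nu}\Big)^{\frac1{2\beta+1}}.
\end{equation}
Put $\cP_{M,N}=\beta\nu s/(\beta+1)$. Then $M^{\rate}\cP_{M,N}$ equals the right side of \eqref{eq:intro-pinsker}. Since $\sum_k\ell_k^2\le s\int_0^1(1-x^\beta)^2dx$, we have
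\begin{equation}\label{eq:pinsker-sum}
Qs^{-2\beta}+\nu\sum_k\ell_k^2\le\nu s\,\frac{\beta+2\beta^2}{(\beta+1)(2\beta+1)}=\cP_{M,N}.
\end{equation}

\begin{definition}[Shrunken tamed least squares estimator]\label{def:tlse}
For $M\ge3$, let $n=\lceil s\log M\rceil$ and $t=1/\log M$. Let $\Phi$ be the matrix with columns $\bR_{\psi_1},\dots,\bR_{\psi_n}$, and put $\widehat J=\Phi^\top\Phi$ and $\Lambda=\diag(\ell_k)_{k\le n}$. The estimator is $\widehat\phi=\sum_{k\le n}\widehat\theta_k\psi_k$, where
\[
\widehat\theta=\Lambda\widehat J^{-1}\Phi^\top\bY\ \text{ on }\ \mathcal A=\{\lambda_{\min}(\widehat J)>(1-t)\gamma\},\qquad\widehat\theta=0\ \text{ on }\ \mathcal A^c.
\]
\end{definition}

\begin{theorem}[Upper bound for fixed $N$]\label{thm:upper-fixed}
Let $\beta>0$ and fix $N$. Under \ref{A1}, \ref{B1} and \ref{C1}, the estimator of Definition \ref{def:tlse} satisfies
\[
\sup_{\phi\in\Theta}\E_\phi\|\widehat\phi-\phi\|^2\le(1+o(1))\,\cP_{M,N}\qquad\text{as }M\to\infty.
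\]
\end{theorem}

\begin{proof}
We use the matrix Chernoff inequality \cite[Theorem 5.1.1]{Tropp}: if $H$ is a sum of independent positive semidefinite $n\times n$ matrices of norm at most $B$, and $\E H\succeq\gamma I$, then $\P\{\lambda_{\min}(H)\le(1-t)\gamma\}\le ne^{-t^2\gamma/(2B)}$. By Jensen's inequality, the contribution of one sample to $\widehat J$ has trace $\sum_i\sum_{k\le n}|R_{\psi_k}[X]_i|^2\le NK_n$. Hence
\[
\P(\mathcal A^c)\le n\exp\big(-t^2M/(2NK_n)\big).
\]
By \ref{C1}, this is smaller than any power of $1/M$ for large $M$. On $\mathcal A^c$ the loss is at most $Q$.

Let $h=P_n^\perp\phi$, and identify the span of $\psi_1,\dots,\psi_n$ with $\R^n$. Since $\bY=\Phi P_n\phi+\bR_h+\bn$, on $\mathcal A$ we have
\[
\widehat\phi-\phi=(\Lambda P_n\phi-\phi)+\Lambda\widehat J^{-1}\Phi^\top\bR_h+\Lambda\widehat J^{-1}\Phi^\top\bn.
\]
The first term has norm at most $\sqrt Qs^{-\beta}$, because $n\ge s$ and $1-\ell_k\le(k/s)^\beta$. For the second, $\|\widehat J^{-1}\Phi^\top\|_{\rm op}^2\le((1-t)\gamma)^{-1}$ on $\mathcal A$, and $\E|\bR_h|^2\le MN\,Qn^{-2\beta}$ by \eqref{eq:J}. Given the positions, the third term is centered with covariance at most $\sigma^2\Lambda\widehat J^{-1}\Lambda\preceq\nu\Lambda^2/(1-t)$. Therefore
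\[
\E\big[\|\widehat\phi-\phi\|^2\mathbf 1_{\mathcal A}\big]
\le Q\Big(s^{-\beta}+\sqrt{\tfrac N{1-t}}\,n^{-\beta}\Big)^2+\frac\nu{1-t}\sum_k\ell_k^2.
\]
Since $n/s\to\infty$ and $t\to0$, the claim follows from \eqref{eq:pinsker-sum}.
\end{proof}

\begin{remark}[The exponent in \ref{C1} cannot be raised]
Let $\rho$ be nonatomic and $\alpha>2\beta+1$. Partition $\cI$ into sets $E_k$ with $\rho(E_k)$ proportional to $k^{-\alpha}$. Let $U_k$ be the distribution function of the normalized restriction of $\rho$ to $E_k$. The functions $e_{k,0}=\rho(E_k)^{-1/2}\mathbf 1_{E_k}$ and $e_{k,l}=\sqrt2\cos(\pi lU_k)e_{k,0}$, $l\ge1$, form an orthonormal basis. Give $e_{k,l}$ the index $2^l(2k-1)$. Then $K_n\le C\max_{k\le n}k^\alpha(1+\log(n/k))\le Cn^\alpha$. For a suitable $k\asymp(MN^2)^{1/\alpha}$, with probability at least $1/2$ no pairwise distance in any sample lies in $E_k$. On this event the two kernels $\pm\sqrt Q(2k-1)^{-\beta}e_{k,0}\in\Theta$ produce the same data. So $\cR_{M,N}\ge c(MN^2)^{-2\beta/\alpha}$, and the rate $M^{-\rate}$ fails.
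\end{remark}

\subsection{A centered moment estimator}

For the rest of this section we assume \ref{A2}. Put $\bar F_v(x,y)=F_v(x,y)-Tv(x)$ and
\[
\Delta_i^{mm'}(v)=\frac1{N-1}\sum_{j\ne i}\bar F_v(X_i^m,X_j^{m'}).
\]
This is the fluctuation of the force that sample $m'$ would exert at the position $X_i^m$. In particular,
\begin{equation}\label{eq:split}
R_v[X^m]_i=Tv(X_i^m)+\Delta_i^{mm}(v).
\end{equation}

\begin{definition}[Centered test vectors]\label{def:z}
Let $M\ge2$ and fix a cutoff $0\le n\le\infty$. For $w\in L^2_\rho$, put
\[
v=P_nw,\qquad u=\frac{(N-2)w+v}{N-1},
\]
and define $\bz(w)\in\R^{MNd}$ by
\begin{equation}\label{eq:z}
z_i^m(w)=Tu(X_i^m)+\Delta_i^{mm}(v)-\frac1{M-1}\sum_{m'\ne m}\Delta_i^{mm'}(v).
\end{equation}
For $M=1$ we take $n=0$ and $z_i^1(w)=Tu(X_i^1)$.
\end{definition}

With $n=\infty$ and without the last sum, $\bz(w)$ would be $\bR_w$, the test vector of least squares. The cutoff is needed because the kernel may be unbounded. The choice of $u$ ensures that the cutoff changes the mean of $\bz(w)\cdot\bY$ only through $P_n^\perp\phi$.

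The next lemma provides the linear filter. It is proved in Appendix \ref{app:filter}.

\begin{lemma}[Linear filter]\label{lem:filter}
For every $\eps>0$ there are $p<\infty$ and a self-adjoint operator $W=P_pWP_p$ with $0\preceq W\preceq\gamma^{-1}I$ such that
\begin{equation}\label{eq:filter}
\sup_{\phi\in\Theta}\|W\cJ\phi-\phi\|^2+\sigma^2\Tr(W\cJ W)\le(1+\eps)\,\cG_{M,N}.
\end{equation}
\end{lemma}

\begin{definition}[Centered moment estimator]\label{def:cme}
Given $W$ from Lemma \ref{lem:filter}, a cutoff $n$ and a reference kernel $\widetilde\phi\in\Theta$, set
\[
\widehat\phi=W(\cJ-\gamma P_n^\perp)\widetilde\phi+\sum_{k\le p}\big[\bz(W\psi_k)\cdot(\bY-\bR_{\widetilde\phi})\big]\psi_k.
\]
\end{definition}

\subsection{Upper minimax rate: arbitrary number of particles}

\begin{theorem}[Upper bound uniform in $N$]\label{thm:upper}
Let $\beta>0$. Under \ref{A2}, \ref{B1} and \ref{C2},
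\[
\cR_{M,N}\le C\,\cG_{M,N}\quad\text{for all }M\ge1,\ N\ge3,
\qquad\text{and}\qquad
\limsup_{M\to\infty}\ \sup_{N\ge3}\frac{\cR_{M,N}}{\cG_{M,N}}\le1.
\]
The constant $C$ depends only on $\beta,L,\sigma,K$ and, if $\beta\le1/2$, on $\kappa$.
\end{theorem}

We derive the theorem from the following risk bound.

\begin{proposition}[Risk of the centered moment estimator]\label{prop:risk}
Under the same assumptions, let $M\ge2$, $\eps\in(0,1]$, $t\ge1$ and $n=\lceil t(MN)^{1/(2\beta+1)}\rceil$. For deterministic $\phi,\widetilde\phi\in\Theta$ and $g=\phi-\widetilde\phi$,
\[
\E_\phi\|\widehat\phi-\phi\|^2\le
\Big[(1+\eps)^2\frac M{M-1}+\frac C{\eps t^{2\beta}}+Cb(g)^2+Ct\|g\|^2\Big]\cG_{M,N}.
\]
\end{proposition}

\begin{proof}
We have $\bY-\bR_{\widetilde\phi}=\bR_g+\bn$, and $b(g)<\infty$ by \eqref{eq:interp}. We apply Lemma \ref{lem:moments} below. By \eqref{eq:mean}, $\E\widehat\phi=W\cJ\phi-\gamma WP_n^\perp\phi$. Since $\gamma\|W\|_{\rm op}\le1$,
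\begin{equation}\label{eq:bias}
\|\E\widehat\phi-\phi\|^2\le(1+\eps)\|W\cJ\phi-\phi\|^2+2\eps^{-1}Qn^{-2\beta}.
\end{equation}
Next let $\Pi_r=\sum_{l\le n}\psi_l(r)\psi_l$. For $\rho$-almost every $r$,
\[
\sum_k(P_nW\psi_k)(r)^2=\sum_k\ip{W\psi_k,\Pi_r}^2=\|W\Pi_r\|^2\le K_n/M^2.
\]
Summing \eqref{eq:var} over $w=W\psi_k$ therefore gives
\begin{equation}\label{eq:variance}
\E\|\widehat\phi-\E\widehat\phi\|^2\le\Big(\frac{M\sigma^2}{M-1}+C_0b(g)^2\Big)\Tr(W\cJ W)+C_0\frac{K_n}{MN}\|g\|^2.
\end{equation}
By Lemma \ref{lem:G}(c), $n^{-2\beta}\le Ct^{-2\beta}\cG_{M,N}$ and $K_n/(MN)\le Ct\,\cG_{M,N}$. Add \eqref{eq:bias} and \eqref{eq:variance}, and use \eqref{eq:filter}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By \eqref{eq:interp}, $b(\phi)\le C$ on $\Theta$. For $M\ge2$, the first claim is Proposition \ref{prop:risk} with $\widetilde\phi=0$ and $\eps=t=1$.

For $M=1$, take $\widetilde\phi=0$, $n=0$ and $\eps=1$. Lemma \ref{lem:moments} bounds the variance by $C\Tr(W\cJ W)$. The bias is $(W\cJ\phi-\phi)-\gamma W\phi$, and $\cJ\succeq\gamma I$ gives $\|\gamma W\phi\|^2\le\gamma Q\Tr(W\cJ W)$ with $\gamma\le3/2$. So the first claim again follows from \eqref{eq:filter}.

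For the second claim, compute the estimator just constructed from the first $M_0=\lfloor\sqrt M\rfloor$ samples. Let $\widetilde\phi$ be its projection onto the closed convex set $\Theta$. Projection does not increase the error. By Lemma \ref{lem:G}(c) and \eqref{eq:interp}, the difference $g=\phi-\widetilde\phi$ satisfies
\[
\E\|g\|^2\le CM_0^{-\rate},\qquad\E\,b(g)^2\le C\kappa_\delta M_0^{-\rate}+4\delta Q,
\]
uniformly in $N$ and $\phi\in\Theta$. Conditionally on $\widetilde\phi$, apply Proposition \ref{prop:risk} to the other $M-M_0$ samples. Since $\cG_{M-M_0,N}\le\frac M{M-M_0}\cG_{M,N}$, we get
\[
\limsup_{M\to\infty}\ \sup_{N\ge3}\frac{\cR_{M,N}}{\cG_{M,N}}\le(1+\eps)^2+\frac C{\eps t^{2\beta}}+C\delta.
\]
Let $\delta\to0$ and $t\to\infty$, and then $\eps\to0$.
\end{proof}

The following lemma is the core of the argument. Its proof is in Appendix \ref{app:moments}.

\begin{lemma}[Moments of the centered statistics]\label{lem:moments}
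Assume \ref{A2} and \ref{B1}, and let $M\ge2$. Let $g,w\in L^2_\rho$ with $b(g)<\infty$, and suppose that $g$ or $P_nw$ is bounded. Then $Z=\bz(w)\cdot(\bR_g+\bn)$ satisfies
\begin{align}
\E Z&=\ip{w,(\cJ-\gamma P_n^\perp)g},\label{eq:mean}\\
\Var Z&\le\Big(\frac{M\sigma^2}{M-1}+C_0b(g)^2\Big)\ip{\cJ w,w}+C_0\frac MN\|g\,P_nw\|^2,\label{eq:var}
\end{align}
where $C_0$ is an absolute constant. For $M=1$ and $n=0$, the same holds with $M/(M-1)$ replaced by $1$.
\end{lemma}

\begin{remark}[Bounded kernels and H\"older classes]
Let $M\ge2$, $n=\infty$ and $\|e\|=1$. For bounded $\phi$, Lemma \ref{lem:moments} shows that $\bz(\cJ^{-1}e)\cdot\bY$ is unbiased for $\ip{\phi,e}$, with variance at most $2(\sigma^2+C_0\|\phi\|_\infty^2)/M$. Let $e$ run through an orthonormal basis of the piecewise polynomials of degree $\lfloor\beta\rfloor$ on $\lceil M^{1/(2\beta+1)}\rceil$ equal subintervals of $[0,1]$. The resulting estimator has risk at most $CM^{-\rate}$ on any uniformly bounded $\beta$-H\"older class on $[0,1]$, with $C$ independent of $N$, $d$ and $\mu$.
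\end{remark}

\section{Lower minimax rate}\label{sec:lower}

The lower bound is proved on the Sobolev class itself, for an arbitrary basis.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $\beta>0$, $M\ge1$ and $N\ge3$. Under \ref{A1} and \ref{B2},
\begin{equation}\label{eq:lower}
\cR_{M,N}\ge\min\{\pi^{-2},\tau^2/\sigma^2\}\,\cG_{M,N}.
\end{equation}
For Gaussian noise and every $\eps\in(0,1]$, there is $t_\eps$ depending only on $\eps$ such that
\begin{equation}\label{eq:lower-sharp}
\cR_{M,N}\ge(1+\eps)^{-2}\big(\cG_{M,N}-t_\eps\,\omega_\infty\big).
\end{equation}
\end{theorem}

By a \emph{prior} we mean a probability density $f^2$ on $\R^p$, where $f\ge0$ is Lipschitz and vanishes outside $\{\theta:\theta^\top A_p\theta\le1\}$. It is thus carried by coefficient vectors of kernels in $\Theta$. Its Fisher information is $I(f)=4\int\nabla f\,\nabla f^\top$. We first bound the risk in terms of $I(f)$, and then construct priors whose information is close to $\Omega^{-1}$. Both lemmas are proved in Appendix \ref{app:lower}.

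\begin{lemma}[van Trees inequality]\label{lem:vt}
Under \ref{A1} and \ref{B2}, every prior satisfies $\cR_{M,N}\ge\Tr(I(f)+\tau^{-2}J_p)^{-1}$.
\end{lemma}

\begin{lemma}[Construction of priors]\label{lem:priors}
Let $\Omega$ be admissible. There is a prior with $I(f)=\pi^2\Omega^{-1}$. For every $\eps\in(0,1]$ there is also a prior with $I(f)\preceq(1+\eps)^2(\Omega^{-1}+t_\eps A_p)$, where $t_\eps$ depends only on $\eps$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\Omega$ be admissible and $S=S_\Omega$. For the first prior, $I(f)+\tau^{-2}J_p\preceq\max\{\pi^2,\sigma^2/\tau^2\}S$. This gives \eqref{eq:lower}. For the second prior and $\tau=\sigma$, we get $\cR_{M,N}\ge(1+\eps)^{-2}\Tr(S+t_\eps A_p)^{-1}$. Now
\[
(S+t_\eps A_p)^{-1}\succeq S^{-1}-t_\eps S^{-1}A_pS^{-1},
\]
and \eqref{eq:S} gives $S^{-2}\preceq\omega_\infty S^{-1}\preceq\omega_\infty\Omega$. Hence $\Tr(S^{-1}A_pS^{-1})\le\omega_\infty\Tr(A_p\Omega)\le\omega_\infty$. Taking the supremum over $p$ and $\Omega$ proves \eqref{eq:lower-sharp}.
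\end{proof}

\section{Optimal minimax rates}\label{sec:rates}

Let $\lambda_k=\ip{\LG\psi_k,\psi_k}$ denote the diagonal entries of $\LG$.

\subsection{Fixed number of particles}

\begin{theorem}[Rate and exact constant for all $\beta>0$]\label{thm:fixed}
Let $\beta>0$ and fix $N\ge3$. Under \ref{A1}, \ref{B1}, \ref{B2} and \ref{C1},
\[
0<\liminf_{M\to\infty}M^{\rate}\cR_{M,N}\le\limsup_{M\to\infty}M^{\rate}\cR_{M,N}<\infty.
\]
If the noise is Gaussian, then \eqref{eq:intro-pinsker} holds in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\LG$ is compact;
\item $K_n=O(n)$ and $(r_{12},r_{13})$ has a Lebesgue density.
\end{enumerate}
\end{theorem}

Case (ii) contains the setting of \cite[Theorem 3.5]{WSL}, where the basis is uniformly bounded and $(X_1-X_2,X_1-X_3)$ has a density.

\begin{proof}
The first claim follows from Theorem \ref{thm:upper-fixed}, \eqref{eq:lower} and Lemma \ref{lem:G}(c). For the second, we first show that
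\begin{equation}\label{eq:cesaro}
\frac1n\sum_{k\le n}\lambda_k\to0.
\end{equation}
In case (i), $\lambda_k\to0$ because $\psi_k\to0$ weakly. In case (ii), put $h_n(r,r')=n^{-1}\sum_{k\le n}\psi_k(r)\psi_k(r')$. The left side of \eqref{eq:cesaro} is at most $\E|h_n(r_{12},r_{13})|$. The functions $h_n$ are uniformly bounded, and $\int h_n^2\,d(\rho\otimes\rho)=1/n$. A law with a joint density is absolutely continuous with respect to the product of its marginals. So $h_n(r_{12},r_{13})\to0$ in probability, and bounded convergence gives \eqref{eq:cesaro}.

With the notation \eqref{eq:weights}, take $\Omega=\diag\big(\nu((s/k)^\beta-1)\big)_{k<s}$. As $M\to\infty$,
\[
\Tr(A_p\Omega)=(1+o(1))\,\frac{\nu s^{2\beta+1}}Q\int_0^1(x^\beta-x^{2\beta})\,dx=1+o(1).
\]
Rescaling $\Omega$ by a factor $1+o(1)$ makes it admissible, so $\cG_{M,N}\ge(1-o(1))\sum_{k<s}1/(S_\Omega)_{kk}$. By \eqref{eq:J},
\[
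\frac1{(S_\Omega)_{kk}}=\frac{\nu\ell_k}{1+(N-2)\lambda_k\ell_k}\ge\nu(\ell_k-N\lambda_k).
\]
Since $\sum_k\ell_k\sim\beta s/(\beta+1)$, \eqref{eq:cesaro} yields $\cG_{M,N}\ge(1-o(1))\cP_{M,N}$. Finally, $\omega_\infty\le\sigma^2/M=o(\cP_{M,N})$. So \eqref{eq:lower-sharp} gives $\cR_{M,N}\ge(1-o(1))\cP_{M,N}$, which matches Theorem \ref{thm:upper-fixed}.
\end{proof}

\subsection{Arbitrary number of particles}

Theorems \ref{thm:upper} and \ref{thm:lower} together give our main result.

\begin{theorem}[Minimax risk for all $M$ and $N$]\label{thm:joint}
Let $\beta>0$. Under \ref{A2}, \ref{B1}, \ref{B2} and \ref{C2},
\[
c\,\cG_{M,N}\le\cR_{M,N}\le C\,\cG_{M,N}\qquad\text{for all }M\ge1,\ N\ge3.
\]
In particular, $\sup_N\cR_{M,N}\le CM^{-\rate}$. For Gaussian noise, $\cR_{M,N}/\cG_{M,N}\to1$ along every sequence of pairs $(M,N)$ with $M\to\infty$ and $\omega_\infty/\cG_{M,N}\to0$.
\end{theorem}

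\begin{corollary}[Polynomially ill-posed mean field]\label{cor:poly}
Suppose in addition that there are $a,c_1,c_2>0$ such that
\begin{equation}\label{eq:link}
\ip{\LG\phi,\phi}\ge c_1\sum_kk^{-2a}\ip{\phi,\psi_k}^2\ \text{ for all }\phi\in L^2_\rho,
\qquad\lambda_k\le c_2k^{-2a}\ \text{ for all }k.
\end{equation}
Then, for all $M\ge1$ and $N\ge3$,
\[
\cR_{M,N}\asymp\min\Big\{M^{-\rate},\ (MN)^{-\frac{2\beta}{2\beta+2a+1}}\Big\}.
\]
For Gaussian noise, $\sup_{N\ge3}|\cR_{M,N}/\cG_{M,N}-1|\to0$ as $M\to\infty$.
\end{corollary}

\begin{proof}
Let $n=\lceil\max\{M^{1/(2\beta+1)},(MN)^{1/(2\beta+2a+1)}\}\rceil$. Then $M(1+Nn^{-2a})\asymp n^{2\beta+1}$, and the claimed rate has order $n^{-2\beta}$. By \eqref{eq:link}, $\cJ\succeq cM(1+Nn^{-2a})P_n$, so $\omega_n\le Cn^{-2\beta-1}$. Lemma \ref{lem:G}(a) gives $\cG_{M,N}\le Cn^{-2\beta}$. Lemma \ref{lem:G}(b) with $e_k=\psi_{n+k}$ gives $\cG_{M,N}\ge cn^{-2\beta}$.

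Since $k^{2\beta}+MNk^{-2a}\ge(MN)^{\beta/(\beta+a)}$ for every $k$, \eqref{eq:link} also gives
\[
\omega_\infty\le C\min\big\{M^{-1},(MN)^{-\frac{2\beta}{2\beta+2a}}\big\}.
\]
Both exponents are strictly larger than the corresponding ones in the rate. Hence $\omega_\infty/\cG_{M,N}\to0$ as $M\to\infty$, uniformly in $N$.
\end{proof}

The next proposition is proved in Appendix \ref{app:examples}. It uses the weighted sine basis of \cite{WSL}.

\begin{proposition}[Uniform and Gaussian particles]\label{prop:examples}
Let $d=1$, $\cI=(0,1]$ and $\psi_k(r)=\sqrt2\sin(k\pi r)/\sqrt{\rho'(r)}$. Assume \ref{A2}, \ref{B1} and \ref{B2}. For each law $\mu$ in Table \ref{tab:examples} and each $\beta>0$, the risk $\cR_{M,N}$ has the order stated there, for all $M\ge1$ and $N\ge3$. The constants may depend on $D$.
\end{proposition}

\begin{remark}[The effective sample size is not $MN$]
The lower bound in \cite{WSL} has order $(MN)^{-\rate}$. Under \ref{A2}, \ref{B2} and \eqref{eq:kappa}, the risk is of strictly larger order as $N\to\infty$. Indeed, each coordinate of $g\mapsto Tg(x)$ is a functional of norm at most $\sqrt\kappa$, so $\Tr\LG\le d\kappa$. The span of $\psi_1,\dots,\psi_{2n}$ thus has an $n$-dimensional subspace on which $\ip{\LG\phi,\phi}\le d\kappa\|\phi\|^2/n$. Lemma \ref{lem:G}(b) with $n=\lceil\max\{M^{1/(2\beta+1)},(MN)^{1/(2\beta+2)}\}\rceil$ and \eqref{eq:lower} give
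\[
\cR_{M,N}\ge c_d\min\big\{M^{-\rate},(MN)^{-\frac\beta{\beta+1}}\big\}.
\]
\end{remark}

\appendix

\section{Technical proofs for the upper bound}

\subsection{Proof of Lemma \ref{lem:moments}}\label{app:moments}

Write $q=N-1$ and $b=b(g)$, and let $u,v$ be as in Definition \ref{def:z}. We write $\|\cdot\|_\mu$ for the norm of $L^2(\mu;\R^d)$. By Jensen's inequality, $|Tg|\le b$ holds $\mu$-almost everywhere and $\|Tv\|_\mu\le\|v\|$.

Let $M\ge2$. Put $c_{mm}=1$, and $c_{mm'}=-1/(M-1)$ for $m\ne m'$. Then
\begin{equation}\label{eq:c}
z_i^m(w)=Tu(X_i^m)+\sum_{m'}c_{mm'}\Delta_i^{mm'}(v),\qquad
\sum_mc_{mm'}=0,\qquad\sum_{m'}c_{mm'}^2=\frac M{M-1}.
\end{equation}

\medskip\noindent\textbf{Step 1: the mean.}
Given $X_i^m$, the vectors $\bar F_v(X_i^m,X_j^{m'})$ with $j\ne i$ and $1\le m'\le M$ are independent and centered, and likewise for $g$. Moreover,
\[
\E[\bar F_v(X_1,X_2)\cdot\bar F_g(X_1,X_2)]=\ip{v,(I-\LG)g}.
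\]
By \eqref{eq:split} and the definition of $u$,
\[
\E\big[z_i^m(w)\cdot R_g[X^m]_i\big]=\ip{u,\LG g}+\frac1q\ip{v,(I-\LG)g}
=\frac1q\big[(N-2)\ip{w,\LG g}+\ip{w,P_ng}\big].
\]
Summing over the $MN$ pairs $(m,i)$ gives \eqref{eq:mean}.

\medskip\noindent\textbf{Step 2: the noise term.}
The same conditioning gives
\[
\E|z_i^m(w)|^2=\|Tu\|_\mu^2+\frac M{M-1}\cdot\frac{\|v\|^2-\|Tv\|_\mu^2}q.
\]
By convexity, $q\|Tu\|_\mu^2\le(N-2)\|Tw\|_\mu^2+\|Tv\|_\mu^2$. Since $\|Tv\|_\mu\le\|v\|\le\|w\|$, we obtain
\begin{equation}\label{eq:three}
\E|\bz(w)|^2\le\frac M{M-1}\ip{\cJ w,w},\qquad
MN\|Tu\|_\mu^2\le\ip{\cJ w,w},\qquad
\gamma\|v\|^2\le\ip{\cJ w,w}.
\end{equation}
The noise is centered and independent of the positions. Therefore
\[
\Var Z\le\sigma^2\E|\bz(w)|^2+\Var(\bz(w)\cdot\bR_g).
\]
It remains to bound the last variance. By \eqref{eq:split} and \eqref{eq:c}, $\bz(w)\cdot\bR_g=S_1+S_2+S_3$, where
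\begin{align*}
S_1&=\sum_{m,i}Tu(X_i^m)\cdot R_g[X^m]_i,\\
S_2&=\sum_{m,m'}c_{mm'}\sum_i\Delta_i^{mm'}(v)\cdot Tg(X_i^m),\\
S_3&=\sum_{m,m'}c_{mm'}\sum_i\Delta_i^{mm'}(v)\cdot\Delta_i^{mm}(g).
\end{align*}
We use the following bound twice. For i.i.d.\ $\xi_1,\dots,\xi_k$ with $k\ge2$,
\begin{equation}\label{eq:U}
\Var\Big(\frac1{k-1}\sum_{i\ne j}f(\xi_i,\xi_j)\Big)\le4k\,\E f(\xi_1,\xi_2)^2.
\end{equation}
It holds because each of the $k(k-1)$ ordered pairs shares an index with at most $4(k-1)$ ordered pairs.

\medskip\noindent\textbf{Step 3: the term $S_1$.}
Apply \eqref{eq:U} within each sample, with $f(x,y)=Tu(x)\cdot F_g(x,y)$. Integrating first in $y$ gives $\E f^2\le b^2\|Tu\|_\mu^2$. Hence
\begin{equation}\label{eq:S1}
\Var S_1\le4MNb^2\|Tu\|_\mu^2.
\end{equation}

\medskip\noindent\textbf{Step 4: cancellation in $S_2$.}
Now let $f(x,y)=Tg(x)\cdot\bar F_v(x,y)$. Then $\int f(x,y)\mu(dy)=0$ and $\E f^2\le b^2\|v\|^2$. Put
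\[
f_1(y)=\int f(x,y)\mu(dx),\qquad f_0(x,y)=f(x,y)-f_1(y).
\]
The function $f_0$ has mean zero in each variable separately, and $\E f_0^2\le\E f^2$. For fixed $m',i,j$, we have $\sum_mc_{mm'}f_1(X_j^{m'})=0$ by \eqref{eq:c}. Therefore
\[
S_2=\frac1q\sum_{m,m'}\sum_{i\ne j}c_{mm'}f(X_i^m,X_j^{m'})
=\frac1q\sum_{m,m'}\sum_{i\ne j}c_{mm'}f_0(X_i^m,X_j^{m'}).
\]
Two terms of the last sum are orthogonal unless they involve the same two particles. Each unordered pair of particles occurs in at most two terms. Thus
\begin{equation}\label{eq:S2}
\E S_2^2\le\frac2{q^2}\cdot Nq\cdot\frac{M^2}{M-1}\,b^2\|v\|^2\le4\gamma b^2\|v\|^2.
\end{equation}

\medskip\noindent\textbf{Step 5: the term $S_3$.}
Let $U_{mm'}=\sum_i\Delta_i^{mm'}(v)\cdot\Delta_i^{mm}(g)$, so that
\[
S_3=\sum_mU_{mm}-\frac1{M-1}\sum_{m\ne m'}U_{mm'}.
\]
The $U_{mm}$ are i.i.d. To the second sum we apply \eqref{eq:U} with $\xi_m=X^m$. This gives $\Var S_3\le2M\E U_{11}^2+8M\E U_{12}^2$. By the Cauchy--Schwarz inequality and symmetry in $i$,
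\[
\E U_{1m'}^2\le N^2\,\E\big[|\Delta_1^{1m'}(v)|^2\,|\Delta_1^{11}(g)|^2\big].
\]
Condition on $X_1^1=x$, and put $s_v(x)=\int v(|x-y|)^2\mu(dy)$, so that $\int s_v\,d\mu=\|v\|^2$. For $m'=2$ the two factors are conditionally independent, with conditional means at most $s_v(x)/q$ and $b^2/q$. Hence $\E U_{12}^2\le(N/q)^2b^2\|v\|^2$.

For $m'=1$ we use that, for $q$ i.i.d.\ pairs $(\xi_j,\zeta_j)$ of centered vectors,
\[
\E\Big[\Big|\sum_j\xi_j\Big|^2\Big|\sum_j\zeta_j\Big|^2\Big]
\le q\,\E\big[|\xi_1|^2|\zeta_1|^2\big]+3q^2\,\E|\xi_1|^2\,\E|\zeta_1|^2.
\]
Indeed, in the expansion of the left side, the terms in which some index occurs only once vanish. Each of the three pairings of two distinct indices is bounded by the Cauchy--Schwarz inequality. We apply this conditionally, with $\xi_j=\bar F_v(x,X_{j+1}^1)$ and $\zeta_j=\bar F_g(x,X_{j+1}^1)$. All terms are integrable because $v$ or $g$ is bounded. After integration in $x$, the diagonal term satisfies
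\[
\E\big[|\bar F_v|^2|\bar F_g|^2\big]
\le4\,\E\big[(v(r_{12})^2+|Tv(X_1)|^2)(g(r_{12})^2+|Tg(X_1)|^2)\big]
\le4\|gv\|^2+12b^2\|v\|^2.
\]
So $\E U_{11}^2\le(N/q)^2\big(15b^2\|v\|^2+4\|gv\|^2/q\big)$. Since $N/q\le3/2$, there is an absolute constant $C$ with
\begin{equation}\label{eq:S3}
\Var S_3\le CMb^2\|v\|^2+C\frac MN\|gv\|^2.
\end{equation}

Combining \eqref{eq:S1}, \eqref{eq:S2} and \eqref{eq:S3} with \eqref{eq:three} proves \eqref{eq:var}. If $M=1$ and $n=0$, then $v=0$, the terms $S_2$ and $S_3$ are absent, and Steps 1--3 give the claim. \qed

\subsection{Proof of Lemma \ref{lem:filter}}\label{app:filter}

Fix $p$. On the compact convex sets of symmetric $p\times p$ matrices $\{0\preceq W\preceq\gamma^{-1}I\}$ and $\{\Omega\succeq0:\Tr(A_p\Omega)\le1\}$, consider
\[
\Gamma(W,\Omega)=\Tr\big[(I-WJ_p)\Omega(I-WJ_p)^\top\big]+\sigma^2\Tr(WJ_pW).
\]
This function is continuous, convex in $W$ and affine in $\Omega$. So $\min_W\max_\Omega\Gamma=\max_\Omega\min_W\Gamma$ by the minimax theorem \cite{Sion}.

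For $\Omega\succ0$, take $W=(\sigma^2\Omega^{-1}+J_p)^{-1}$, which satisfies $0\preceq W\preceq\gamma^{-1}I$. Then $I-WJ_p=\sigma^2W\Omega^{-1}$, and
\[
\Gamma(W,\Omega)=\sigma^2\Tr\big[W(\sigma^2\Omega^{-1}+J_p)W\big]=\sigma^2\Tr W=\Tr S_\Omega^{-1}\le\cG_{M,N}.
\]
By continuity, $\min_W\Gamma(W,\Omega)\le\cG_{M,N}$ also for singular $\Omega$. Hence a single $W$ satisfies $\Gamma(W,\Omega)\le\cG_{M,N}$ for all $\Omega$.

Extend this $W$ by zero to $L^2_\rho$. For $\phi\in\Theta$, take $\Omega=\theta\theta^\top$, where $\theta$ is the coefficient vector of $P_p\phi$. This gives
\[
\|(W\cJ-I)P_p\phi\|^2+\sigma^2\Tr(W\cJ W)\le\cG_{M,N}.
\]
By \eqref{eq:J}, $\|W\cJ-I\|_{\rm op}\le N$, so $\|(W\cJ-I)P_p^\perp\phi\|\le N\sqrt Q\,p^{-\beta}$. The left side of \eqref{eq:filter} is therefore at most $(\cG_{M,N}^{1/2}+N\sqrt Q\,p^{-\beta})^2$. Since $\cG_{M,N}>0$, it suffices to take $p$ large. \qed

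\section{Technical proofs for the lower bound}\label{app:lower}

\begin{proof}[Proof of Lemma \ref{lem:vt}]
Draw $\theta$ from $f^2$ and let $\phi=\sum_{k\le p}\theta_k\psi_k$. It suffices to bound $\E|\widehat\theta-\theta|^2$ from below, where $\widehat\theta$ consists of the first $p$ coefficients of an estimator. We may assume that $\widehat\theta$ is bounded, by projecting it onto a ball that contains the support of $f$.

Let $\Phi_m$ have columns $R_{\psi_k}[X^m]$, $k\le p$. Given the positions, $(\theta,\bY)$ has density $h^2$, where
\[
h(\theta,y)=f(\theta)\prod_m\sqrt{p_\eta}(y^m-\Phi_m\theta).
\]
This function belongs to $H^1$ and has compact support in $\theta$. The score is
\[
\xi=\frac{2\nabla_\theta h}h=\frac{2\nabla f}f(\theta)-\sum_m\Phi_m^\top\frac{2\nabla\sqrt{p_\eta}}{\sqrt{p_\eta}}(\eta^m).
\]
Given the positions, its summands are independent and centered. By \ref{B2} and \eqref{eq:J}, $\E\xi\xi^\top\preceq H:=I(f)+\tau^{-2}J_p$. Since $\xi h^2=\nabla_\theta(h^2)$, integration by parts in $\theta$ gives $\E[(\widehat\theta-\theta)\xi^\top]=I$. Consequently,
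\[
0\le\E|\widehat\theta-\theta-H^{-1}\xi|^2\le\E|\widehat\theta-\theta|^2-2\Tr H^{-1}+\Tr H^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:priors}]
Write $A=A_p$ and $A^{1/2}\Omega A^{1/2}=O\diag(s_k^2)O^\top$ with $O$ orthogonal. Put $B=A^{-1/2}O\diag(s_k)$, so that $BB^\top=\Omega$. Let $\zeta_1,\dots,\zeta_p$ be i.i.d.\ with density $\cos^2(\pi x/2)$ on $[-1,1]$, which has Fisher information $\pi^2$. Then $\theta=B\zeta$ satisfies $\theta^\top A\theta=\sum_ks_k^2\zeta_k^2\le1$. Its law is a prior with information $\pi^2(BB^\top)^{-1}=\pi^2\Omega^{-1}$.

For the second prior, let $t\ge1$ and let $\varphi$ be the density of $\mathcal N(0,\Sigma)$, where $\Sigma^{-1}=(1+\eps)\Omega^{-1}+tA$. Under $\varphi$, the variable $V=\theta^\top A\theta$ has mean $\Tr(A\Sigma)\le(1+\eps)^{-1}$. Its variance is $2\Tr[(A\Sigma)^2]\le2/t$, because $A^{1/2}\Sigma A^{1/2}\preceq t^{-1}I$.

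Let $\chi:[0,\infty)\to[0,1]$ equal $1$ on $[0,(1+\eps/2)^{-1/2}]$, vanish on $[1,\infty)$, and be linear in between. Denote its Lipschitz constant by $L_\eps$. Define
\[
f=m_t^{-1/2}\chi(\sqrt V)\sqrt\varphi,\qquad m_t=\int\chi(\sqrt V)^2\varphi.
\]
By Chebyshev's inequality, $m_t\ge1-C_\eps/t$ with $C_\eps$ depending only on $\eps$. For $x\in\R^p$,
\[
2\,x\cdot\nabla f=m_t^{-1/2}\sqrt\varphi\,\big[-\chi(\sqrt V)\,x^\top\Sigma^{-1}\theta+2\,x\cdot\nabla(\chi(\sqrt V))\big].
\]
Also $|x\cdot\nabla(\chi(\sqrt V))|\le L_\eps(x^\top Ax)^{1/2}\le L_\eps t^{-1/2}(x^\top\Sigma^{-1}x)^{1/2}$. The triangle inequality in $L^2$ now gives
\[
I(f)\preceq m_t^{-1}(1+2L_\eps t^{-1/2})^2\,\Sigma^{-1}.
\]
For a large enough $t=t_\eps$, the scalar factor is at most $1+\eps$. This proves the claim.
\end{proof}

\section{Examples: uniform and Gaussian distributions}\label{app:examples}

We prove Proposition \ref{prop:examples}. On $[0,1]$, the exploration density is $\rho'(r)=2(D-r)/D^2$ in the uniform cases and $\rho'(r)=\pi^{-1/2}e^{-r^2/4}$ in the Gaussian case. So $\chi=\sqrt{\rho'}$ is smooth and positive on $[0,1]$, and the basis is uniformly bounded. Since $\mu$ has a bounded density, \eqref{eq:kappa} holds. Theorem \ref{thm:joint} therefore applies for every $\beta>0$, and it remains to evaluate $\cG_{M,N}$. In the uniform cases,
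\begin{equation}\label{eq:Tunif}
T\phi(x)=\frac1D\Big(\int_0^x\phi-\int_0^{D-x}\phi\Big)=-\frac1D\int_x^{D-x}\phi(r)\,dr,\qquad0\le x\le D.
\end{equation}

\subsection{Uniform distribution with $D\ge2$}

Let $V(x)=\int_x^1\phi$. By \eqref{eq:Tunif}, $T\phi$ equals $-V/D$ on $[0,1]$, vanishes on $[1,D-1]$, and is odd about $D/2$. Hence
\[
\ip{\LG\phi,\phi}=2D^{-3}\int_0^1V^2.
\]
Integration by parts gives
\[
\ip{\phi,\psi_k}=\int_0^1V\chi'\sqrt2\sin(k\pi r)\,dr+k\pi\int_0^1V\chi\sqrt2\cos(k\pi r)\,dr.
\]
By Bessel's inequality, $\sum_kk^{-2}\ip{\phi,\psi_k}^2\le C\int_0^1V^2$. For $\phi=\psi_k$, another integration by parts gives $|V|\le C/k$, so $\lambda_k\le Ck^{-2}$. Thus \eqref{eq:link} holds with $a=1$, and Corollary \ref{cor:poly} gives the rate.

\subsection{Uniform distribution with $1<D<2$}

The upper bound is Lemma \ref{lem:G}(c). For the lower bound, note from \eqref{eq:Tunif} that $T\phi=0$ whenever $\phi$ is supported in $(D-1,1)$ and is odd about $D/2$.

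Divide $(D/2,1)$ into $n$ equal intervals. In the interior of each, place a translated and dilated copy of a fixed smooth bump. Extend it oddly about $D/2$ and normalize it in $L^2_\rho$. This yields orthonormal functions $e_1,\dots,e_n$ with $\LG e_k=0$. For an even integer $j\ge\beta$, integration by parts and scaling give
\[
\|e_k\|_j^2=\pi^{-2j}\int_0^1|(\chi e_k)^{(j)}|^2\,dr\le Cn^{2j}.
\]
By H\"older's inequality, $\|e_k\|_\beta^2\le\|e_k\|_j^{2\beta/j}\le Cn^{2\beta}$. Lemma \ref{lem:G}(b) with $\lambda=0$ and $n=\lceil M^{1/(2\beta+1)}\rceil$ gives $\cG_{M,N}\ge cM^{-\rate}$.

\subsection{Gaussian distribution}

Put $n_N=\log N/\log\log N$.

\medskip\noindent\textbf{Lower bound.}
With $m_j(\phi)=\int_0^1\phi(r)e^{-r^2/2}r^j\,dr$, we have
\[
T\phi(x)=\sqrt{2/\pi}\,e^{-x^2/2}\int_0^1\phi(r)e^{-r^2/2}\sinh(xr)\,dr
=\sqrt{2/\pi}\,e^{-x^2/2}\sum_{j\text{ odd}}m_j(\phi)\frac{x^j}{j!}.
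\]
The span of $\psi_1,\dots,\psi_{2n}$ has an $n$-dimensional subspace on which $m_1,m_3,\dots,m_{2n-1}$ vanish. We have $|m_j(\phi)|\le C\|\phi\|$ and $e^{-x^2/2}|x|^j\le\sqrt{j!}$. So, on this subspace,
\[
\|T\phi\|_\infty\le C\|\phi\|\sum_{j>2n}(j!)^{-1/2}\le Cn^{-n/2}\|\phi\|.
\]
Take $n=\lceil\max\{2n_N,M^{1/(2\beta+1)}\}\rceil$, so that $n^n\ge N$. Lemma \ref{lem:G}(b) with $B=(2n)^{2\beta}$ and $\lambda=C/N$ gives
\[
\cG_{M,N}\ge cn^{-2\beta}\ge c\min\{M^{-\rate},n_N^{-2\beta}\}.
\]

\medskip\noindent\textbf{Upper bound.}
By Lemma \ref{lem:G}(c), it suffices to show that $\cG_{M,N}\le Cn_N^{-2\beta}$. Let $h_j$ be the orthonormal Hermite polynomials for $\mu$, and let $Z=X_1-X_2$. The standard normal variables $X_1$ and $Z/\sqrt2$ have correlation $2^{-1/2}$, so $\E[h_j(X_1)\mid Z]=2^{-j/2}h_j(Z/\sqrt2)$. Expanding $T\phi$ in the $h_j$ gives
\[
\ip{\LG\phi,\phi}=\sum_{j\text{ odd}}2^{-j}\ip{\phi,h_j(\cdot/\sqrt2)}^2.
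\]
If $f$ is an odd polynomial of degree at most $10n$, we expand it in the $h_j(\cdot/\sqrt2)$ and use the Cauchy--Schwarz inequality to get
\begin{equation}\label{eq:poly}
\ip{\phi,f}^2\le2^{10n}\,\E[f(Z)^2]\,\ip{\LG\phi,\phi}.
\end{equation}
For $k\le n$, the function $\psi_k(r)=\sqrt2\pi^{1/4}\sin(k\pi r)e^{r^2/8}$ extends to an odd entire function. On the complex circle of radius $e$ it is bounded by $Ce^{9n}$, because $\pi e<9$. Its $j$th Taylor coefficient is thus at most $Ce^{9n-j}$ in absolute value. Let $f_k$ be its Taylor polynomial of order $10n$. Then $|\psi_k-f_k|\le Ce^{-n}$ on $[0,1]$. Since $\E Z^{2j}\le(4j)^j$, we also have $\E f_k(Z)^2\le(2n)^{Cn}$. Applying \eqref{eq:poly} to each $f_k$ and summing over $k\le n$, we obtain
\[
\|P_n\phi\|^2\le(2n)^{C_1n}\ip{\LG\phi,\phi}+Cne^{-2n}\|\phi\|^2
\]
with an absolute constant $C_1$. Hence $\omega_n\le C(2n)^{C_1n}/N+Cne^{-2n}$.

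Take $n=\lceil c_0n_N\rceil$, with $c_0>0$ so small that $n(2n)^{C_1n}\le C\sqrt N$ for all $N\ge3$. Lemma \ref{lem:G}(a) gives
\[
\cG_{M,N}\le CN^{-1/2}+Cn^2e^{-2n}+Qn^{-2\beta}\le Cn_N^{-2\beta}.
\]
This completes the proof of Proposition \ref{prop:examples}. \qed

\end{document}
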